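\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gdim}{G.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Self-injective dimensions of tensor rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lu proved that the tensor ring of a nilpotent perfect bimodule over a two-sided noetherian ring is Gorenstein exactly when the base ring is. We give a short proof that uses only elementary properties of Ext and Tor. It treats the left and right self-injective dimensions separately, and it sharpens both of their bounds for the Gorenstein dimension.
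\end{abstract}

\maketitle

\section{Introduction}

A two-sided noetherian ring $R$ is called \emph{Gorenstein} if its self-injective dimensions $\id_RR$ and $\id_{R^\op}R$ are both finite. The two numbers then agree by \cite[Lemma A]{Z}, and we write $\Gdim R$ for their value.

Consider an $R$-bimodule $M$, finitely generated on each side, with tensor powers $M^{\otimes j}$ over $R$ and tensor ring $T=T_R(M)=\bigoplus_{j\geq 0}M^{\otimes j}$. It is \emph{nilpotent} if $M^{\otimes (N+1)}=0$ for some $N\geq 0$. Following \cite{CL}, it is \emph{perfect} if $\pd_RM$ and $\pd_{R^\op}M$ are finite and
\begin{equation}\tag{P}
\Tor_i^R(M,M^{\otimes j})=0\quad\text{for all } i,j\geq 1.
\end{equation}
The $1$-Gorenstein algebras of Geiss, Leclerc and Schr\"oer \cite{GLS} are tensor rings of such bimodules. Chen and Lu \cite[Theorem 4.7]{CL} proved that, for a nilpotent perfect $M$, the rings $R$ and $T$ are Gorenstein simultaneously, and that in this case
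\begin{equation}\label{equ:CL}
\Gdim R-\delta\leq \Gdim T\leq \Gdim R+\delta+1,
\end{equation}
where $\delta=\min\{\pd_RT,\pd_{R^\op}T\}$. Their proof constructs a Frobenius category, uses it to describe the Gorenstein projective $T$-modules, and then estimates Gorenstein projective dimensions.

A second proof is due to Kostas \cite[Theorem B(i)]{K}, who obtains the equivalence for a wider class of ring extensions. It rests on the cleft extensions and coextensions of abelian categories of \cite{B}, together with a theory of perfect and coperfect endofunctors. For bimodules that are projective on each side, it is noted in \cite[Introduction]{LMY} that this method also gives explicit bounds, including the lower bound below.

The purpose of this note is to prove the theorem of Chen and Lu directly, in the following stronger form.

\vskip 5pt

\noindent{\bf Theorem.}\quad \emph{Suppose that $M$ is a nilpotent perfect bimodule over a two-sided noetherian ring $R$, and put $T=T_R(M)$. Then
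$$\id_RR\leq \id_TT\leq \id_RR+\pd_{R^\op}M+1,$$
and likewise with left and right interchanged. Hence $T$ is Gorenstein if and only if $R$ is, and then
$$\Gdim R\leq \Gdim T\leq \Gdim R+\mu+1,\qquad \mu=\min\{\pd_RM,\pd_{R^\op}M\}.$$}

Since $M$ is a direct summand of $T$ on each side, we have $0\leq\mu\leq\delta$. So these bounds imply \eqref{equ:CL}. Both are attained; see Example \ref{exm:sharp}.

The idea is to regard $R$ as a $T$-module through the projection $T\rightarrow R$. The $T$-modules $R$ and $T$ can be built from each other in finitely many steps, and this forces
$$\id_TT=\id_TR.$$
It remains to compare $\id_TR$ with $\id_RR$, which is a classical change of rings. The projection $T\rightarrow R$ is already part of the framework of \cite{B,K}, and split quotients by ideals of finite projective dimension are applied to finitistic dimensions in \cite{G}. The simplification here comes from the displayed equality. It removes the need to resolve arbitrary $T$-modules by induced or coinduced modules, and no Gorenstein projective module appears.

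Section 2 records two standard estimates for injective dimensions. Section 3 contains the proof of the theorem, followed by its analogue for global dimensions and an example.

\section{Injective dimensions and change of rings}

This section concerns arbitrary unital rings. Both lemmas are standard, and we include their proofs. For change of rings in general, see \cite[Chapter XVI]{CE}.

Modules are left modules unless stated otherwise, and need not be finitely generated. Right $S$-modules are treated as $S^\op$-modules. Homological dimensions take values in $\{0,1,2,\dots,\infty\}$, the zero module having dimension $0$. We write $\add X$ for the class of direct summands of finite direct sums of copies of $X$.

\begin{lem}\label{lem:id}
Let $X$ and $Y$ be modules over a ring $S$.
\begin{enumerate}
\item If there is an exact sequence $0\rightarrow X^{-a}\rightarrow\cdots\rightarrow X^0\rightarrow Y\rightarrow 0$ with every $X^{-i}$ in $\add X$, then $\id_SY\leq\id_SX$.
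\item If $Y$ has a finite filtration with factors $Y_0,\dots,Y_N$, then $\id_SY\leq\max_j\id_SY_j$.
\end{enumerate}
\end{lem}

\begin{proof}
A module $Z$ satisfies $\id_SZ\leq n$ exactly when $\Ext_S^i(-,Z)=0$ for all $i>n$. This condition passes to finite direct sums and to direct summands. By the long exact sequence, it also passes to cokernels of monomorphisms and to extensions. These closure properties give (1) and (2), by induction on $a$ and on $N$.
\end{proof}

\begin{lem}\label{lem:change}
Let $\iota\colon R\rightarrow T$ and $\pi\colon T\rightarrow R$ be ring homomorphisms with $\pi\circ\iota={\rm Id}_R$. View left and right $R$-modules as $T$-modules through $\pi$. Then every $R$-module $Y$ satisfies
$$\id_RY\leq\id_TY\leq\id_RY+\pd_{T^\op}R.$$
\end{lem}

\begin{proof}
Let $X$ be an $R$-module and $n\geq 1$. Restrictions along $\pi$ and $\iota$ are exact functors, so they induce maps between groups of Yoneda extensions
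$$\Ext_R^n(X,Y)\longrightarrow\Ext_T^n(X,Y)\longrightarrow\Ext_R^n(X,Y).$$
The composite is the identity, because $\pi\circ\iota={\rm Id}_R$. So the first map is injective, and $\id_RY\leq\id_TY$.

For the second inequality, we may assume that $d=\id_RY$ and $p=\pd_{T^\op}R$ are finite. Let $Z$ be a $T$-module with projective resolution $F^\bullet$, and let $E$ be an injective $R$-module. The adjunction $\Hom_T(F^\bullet,E)\simeq\Hom_R(R\otimes_TF^\bullet,E)$ yields
$$\Ext_T^n(Z,E)\simeq\Hom_R(\Tor_n^T(R,Z),E)=0\quad\text{for } n>p.$$
Now take an injective resolution $0\rightarrow Y\rightarrow E^0\rightarrow\cdots\rightarrow E^d\rightarrow 0$ over $R$. Shifting dimensions along it, we get $\Ext_T^n(Z,Y)\simeq\Ext_T^{n-d}(Z,E^d)=0$ for $n>d+p$.
\end{proof}

\section{Tensor rings of perfect bimodules}

In this section we prove the theorem of the introduction. We fix a two-sided noetherian ring $R$ and a perfect $R$-bimodule $M$, finitely generated on each side, with $M^{\otimes(N+1)}=0$. Unadorned tensor products are over $R$, and $M^{\otimes 0}=R$.

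The ring $T=T_R(M)$ is finitely generated as a left and as a right $R$-module, so it is two-sided noetherian. The projection $\pi\colon T\rightarrow R$ is split by the inclusion $R\subseteq T$, and its kernel is $J=\bigoplus_{j\geq 1}M^{\otimes j}$. As in Lemma \ref{lem:change}, we view $R$-modules as $T$-modules through $\pi$. The grading of $T$ gives $J^{N+1}=0$ and isomorphisms
\begin{equation}\label{equ:J}
J^j/J^{j+1}\simeq M^{\otimes j},\qquad T\otimes M\simeq J,\qquad M\otimes T\simeq J.
\end{equation}
The first two are isomorphisms of left $T$-modules, and the third is one of right $T$-modules.

Put $a=\pd_RM$ and $b=\pd_{R^\op}M$. Choose exact complexes
\begin{align*}
P^\bullet&\colon\quad 0\longrightarrow P^{-a}\longrightarrow\cdots\longrightarrow P^0\longrightarrow M\longrightarrow 0,\\
Q^\bullet&\colon\quad 0\longrightarrow Q^{-b}\longrightarrow\cdots\longrightarrow Q^0\longrightarrow M\longrightarrow 0
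\end{align*}
of left and right $R$-modules, respectively, with all $P^{-i}$ and $Q^{-i}$ finitely generated projective. Note that $M$ is counted as a term of both complexes.

The next lemma expresses the known left-right symmetry of (P); compare \cite[Proposition 2.4]{L} and \cite[Corollary 4.3]{CL}.

\begin{lem}\label{lem:exact}
For every $j\geq 0$, the complexes $M^{\otimes j}\otimes P^\bullet$ and $Q^\bullet\otimes M^{\otimes j}$ are exact.
\end{lem}

\begin{proof}
The case $j=0$ is trivial, and the exactness of $Q^\bullet\otimes M^{\otimes j}$ for $j\geq 1$ restates (P).

Assume by induction that $M^{\otimes j}\otimes P^\bullet$ is exact. Let $\mathcal F$ be the class of $R$-modules $X$ with $\Tor_i^R(M,X)=0$ for all $i\geq 1$. Each term of $M^{\otimes j}\otimes P^\bullet$ equals $M^{\otimes(j+1)}$ or lies in $\add M^{\otimes j}$, so it belongs to $\mathcal F$ by (P). The class $\mathcal F$ is closed under kernels of epimorphisms. Starting from the right end, we may therefore cut the complex into short exact sequences with terms in $\mathcal F$. These stay exact under $M\otimes-$, so $M^{\otimes(j+1)}\otimes P^\bullet$ is exact.
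\end{proof}

\begin{thm}\label{thm:main}
The following inequalities hold:
\begin{align}
\id_RR&\leq\id_TT\leq\id_RR+b+1,\label{equ:left}\\
\id_{R^\op}R&\leq\id_{T^\op}T\leq\id_{R^\op}R+a+1.\label{equ:right}
\end{align}
Hence $T$ is Gorenstein if and only if $R$ is, and then
$$\Gdim R\leq\Gdim T\leq\Gdim R+\min\{a,b\}+1.$$
\end{thm}

\begin{proof}
\emph{Step 1.} We show that $\id_TT\leq\id_TR$. View the exact complex $M^{\otimes j}\otimes P^\bullet$ as a complex of $T$-modules through $\pi$. It is a finite resolution of $M^{\otimes(j+1)}$ by modules in $\add M^{\otimes j}$. Lemma \ref{lem:id}(1) gives
$$\id_TM^{\otimes N}\leq\cdots\leq\id_TM\leq\id_TR.$$
By \eqref{equ:J}, these modules are the factors of the filtration $T\supseteq J\supseteq\cdots\supseteq J^{N+1}=0$. Now apply Lemma \ref{lem:id}(2).

\emph{Step 2.} We show that $\id_TR\leq\id_TT$ and $\pd_{T^\op}R\leq b+1$. Summing Lemma \ref{lem:exact} over $j$, we see that $T\otimes P^\bullet$ and $Q^\bullet\otimes T$ are exact. By \eqref{equ:J}, they resolve $J$ as a left and as a right $T$-module, respectively. Splicing them with $0\rightarrow J\rightarrow T\rightarrow R\rightarrow 0$, we obtain resolutions of $R$ by finitely generated projective $T$-modules:
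\begin{gather*}
0\longrightarrow T\otimes P^{-a}\longrightarrow\cdots\longrightarrow T\otimes P^0\longrightarrow T\longrightarrow R\longrightarrow 0,\\
0\longrightarrow Q^{-b}\otimes T\longrightarrow\cdots\longrightarrow Q^0\otimes T\longrightarrow T\longrightarrow R\longrightarrow 0.
\end{gather*}
The first gives $\id_TR\leq\id_TT$ by Lemma \ref{lem:id}(1). The second gives $\pd_{T^\op}R\leq b+1$.

\emph{Step 3.} We now have $\id_TT=\id_TR$, so Lemma \ref{lem:change} with $Y=R$ yields \eqref{equ:left}. Condition (P) entered only through Lemma \ref{lem:exact}, whose statement is left-right symmetric. Hence the same argument for right modules yields \eqref{equ:right}. The equivalence follows because $a$ and $b$ are finite. In the Gorenstein case, \eqref{equ:left} and \eqref{equ:right} both compare $\Gdim T$ with $\Gdim R$, and we take the smaller upper bound.
\end{proof}

The same lemmas sharpen the bounds for global dimensions in \cite[Corollary~4.8]{CL}. Recall that the left and right global dimensions of a two-sided noetherian ring coincide \cite{A}.

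\begin{cor}
We have $\gldim R\leq\gldim T\leq\gldim R+\min\{a,b\}+1$.
\end{cor}

\begin{proof}
The lower bound follows from the first inequality of Lemma \ref{lem:change}. Any $T$-module $X$ has a finite filtration by the submodules $J^jX$, and its factors are $R$-modules viewed through $\pi$. Lemmas \ref{lem:id}(2) and \ref{lem:change}, together with $\pd_{T^\op}R\leq b+1$, give $\id_TX\leq\gldim R+b+1$. Using right modules instead, we may replace $b$ by $a$.
\end{proof}

We close by showing that the bounds are attained. For the lower bound, take $M=0$.

\begin{exm}\label{exm:sharp}
Let $k$ be a field, and let $\Lambda_n$ be the path algebra of $1\rightarrow 2\rightarrow\cdots\rightarrow n$ modulo all paths of length two. Paths are composed from right to left. The simple left and right modules at the vertex $i$ have projective dimensions $n-i$ and $i-1$, respectively. Thus $\Gdim\Lambda_n=\gldim\Lambda_n=n-1$.

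Fix integers $0\leq a\leq b$, and let $\alpha$ be the arrow $b+1\rightarrow b+2$ of $\Lambda_{a+b+2}$. The vertices and the other arrows span a subalgebra $R\simeq\Lambda_{b+1}\times\Lambda_{a+1}$, and $M=k\alpha$ is an $R$-bimodule. As a left module, $M$ is the simple at the first vertex of $\Lambda_{a+1}$. As a right module, it is the simple at the last vertex of $\Lambda_{b+1}$. So $\pd_RM=a$ and $\pd_{R^\op}M=b$.

The two module structures belong to different factors of $R$, so $\Tor_i^R(M,M)=0$ for all $i\geq 0$. Hence $M$ is nilpotent and perfect, and $T_R(M)=R\oplus M=\Lambda_{a+b+2}$. We obtain $\Gdim R=b$ and
$$\Gdim T_R(M)=a+b+1=\Gdim R+\min\{a,b\}+1.$$
\end{exm}

\end{document}
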